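\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}

\title{The Price of Pooling in Grouped Multiple Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double false discovery rate (DFDR) procedure flags adverse events in clinical trials. It screens groups of hypotheses with the Benjamini--Hochberg (BH) method, pools the groups that survive, and applies BH again. Its support comes from simulation, and to our knowledge its false discovery rate (FDR) has not been determined even for independent $p$-values. We show that DFDR controls the FDR at no level, and we find its worst case. If group sizes lie between $a$ and $b$, the worst-case FDR at nominal level $\alpha$ is $\min\{1,\alpha(b/a)(1+\log a)\}$ up to universal constants, and the leading constant tends to one as $a\to\infty$. With unrestricted sizes the worst case equals one, even for independent $z$-tests with any fixed effect size. We then add a check to the second stage and prove finite-sample FDR control for all group sizes.
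\end{abstract}

\section{Introduction}

The safety analysis of a clinical trial compares treatment and control on hundreds of types of adverse events. These types are grouped in advance by body system, and real effects are expected to cluster in a few groups. The Benjamini--Hochberg (BH) procedure \citep{BH95} controls the \emph{false discovery rate} (FDR) but ignores the grouping. Every hypothesis pays for all the others, including those in body systems that show no sign of an effect.

A natural response is to discard the quiet groups first. \citet{MH04} proposed a two-stage method of this kind, and \citet{MA12} revised it into what is now called the \emph{double FDR} (DFDR) procedure. It summarizes each group by its Simes $p$-value, selects groups by BH, and runs BH at the same level on the pooled $p$-values of the selected groups. The method is available in software \citep{CR20} and serves as a benchmark for later work on safety signals \citep{Diao19,Tan19}.

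Each stage would be valid on its own. The second stage, however, reuses the $p$-values that drove the selection, and its multiplicity correction counts only the hypotheses that survived. Existing guarantees for grouped testing concern other procedures or other error rates (see Appendix~\ref{app:prior}). The case for DFDR was made by simulation \citep{MA12}, and we know of no proof that it controls the FDR, nor of any bound on how far it can fail.

We settle this question for independent $p$-values. Failure needs no exotic configuration: with $20$ groups of $30$ hypotheses and a single very strong signal, DFDR at level $0.05$ has FDR above $0.08$. In general, if the group sizes lie in $[a,b]$, the worst-case inflation is of exact order
\[
\frac ba\,(1+\log a),
\]
until the FDR saturates at one. The leading constant is one for large groups. For groups of equal size, DFDR therefore pays under \emph{independence} the logarithmic factor that BH would pay under \emph{arbitrary dependence} on a single group \citep{BY01}.

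The analysis also locates the problem. Call a hypothesis \emph{pivotal} if its group would not be selected without it. Non-pivotal hypotheses contribute at most $\alpha$ to the FDR in total. Holding only the pivotal ones to a stricter threshold gives a procedure with a finite-sample guarantee.

\subsection{Outline}

Section~\ref{sec:prelim} sets up notation and states the decomposition on which our analysis rests. Section~\ref{sec:worst} gives the worst-case FDR of DFDR. Section~\ref{sec:standard} shows that the procedure also fails under standard alternatives. Section~\ref{sec:checked} defines the checked procedure and states its guarantee. Section~\ref{sec:discussion} lists what remains open. The Appendix reviews related work and contains the proofs.

\section{Preliminaries}
\label{sec:prelim}

There are $G$ groups. Group $g$ has $n_g$ hypotheses, with $p$-values $P_{g,1},\dots,P_{g,n_g}$. Let $\nulls$ be the set of null indices $(g,i)$. We assume throughout that
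\begin{equation}
\label{eq:indep}
\text{each null $p$-value is super-uniform and independent of all the other $p$-values.}
\end{equation}
Super-uniform means $\Prob\{P_{g,i}\le u\}\le u$ for $u\in[0,1]$. Non-null $p$-values may depend on each other. A procedure that makes $R$ rejections, $V$ of them null, has $\fdr=\E[V/(R\vee1)]$. Logarithms are natural unless a base is shown.

Applied to $p_1,\dots,p_n$ at level $\alpha\in(0,1)$, BH computes
\[
R=\max\big\{r\in\{0,\dots,n\}:\ \#\{j:p_j\le \alpha r/n\}\ge r\big\}
\]
and rejects the $R$ $p$-values that are at most $\alpha R/n$. The Simes $p$-value $\min_k np_{(k)}/k$ is at most $\alpha$ exactly when $R\ge1$. We use the following standard properties.

\begin{fact}
\label{fact:bh}
\begin{enumerate}
\item[(a)] For every $u\ge0$, $\#\{j:p_j\le u\}\le\max\{R,\,nu/\alpha\}$.
\item[(b)] Let $R'$ be the number of rejections after $p_i$ is replaced by $0$. Then $p_i$ is rejected if and only if $p_i\le\alpha R'/n$, and in that case the two rejection sets coincide.
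\item[(c)] If the $p$-values are independent and the $n_0$ nulls are uniform, then BH has $\fdr=\alpha n_0/n$ \citep{BY01}. In particular, the Simes $p$-value of independent uniforms is uniform \citep{Simes86}.
\end{enumerate}
\end{fact}

For (a), a count $r>nu/\alpha$ has $u<\alpha r/n$, so $r\le R$. For (b), always $R\le R'$, and if $p_i\le\alpha R'/n$ the replacement changes none of the counts with $r\ge R'$.

\begin{definition}[DFDR \citep{MA12}]
Let $T_g$ be the Simes $p$-value of group $g$. Apply BH at level $\alpha$ to $T_1,\dots,T_G$, and let $\cS$ be the set of selected groups. Then apply BH at level $\alpha$ to the $N=\sum_{g\in\cS}n_g$ $p$-values in these groups, and report its rejections.
\end{definition}

We write $m=|\cS|$, and $\sigma=\alpha m/G$ for the screening threshold. From now on $R$ is the number of DFDR rejections.

\subsection{Decomposing the FDR via Pivotal Hypotheses}

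We rerun the procedure with one $p$-value replaced by zero or by one. For a single BH step this device is classical \citep{FZ06}; \citet{ZJRJ20} use both replacements for compositions of BH-type steps.

Let $\cS^g$, $m^g$, $\sigma^g$ and $N^g$ be the values of $\cS$, $m$, $\sigma$ and $N$ when $T_g$ is replaced by $0$. They depend only on the other groups. By Fact~\ref{fact:bh}(b),
\begin{equation}
\label{eq:select}
g\in\cS\iff T_g\le\sigma^g,\qquad\text{and in that case }\cS=\cS^g.
\end{equation}

\begin{definition}
Hypothesis $(g,i)$ is \emph{pivotal} if group $g$ is not selected when $P_{g,i}$ is replaced by $1$.
\end{definition}

Now replace $P_{g,i}$ by $0$. Let $R_{g,i}\ge1$ be the resulting number of DFDR rejections. Let $k_{g,i}\ge1$ be the resulting number of rejections of BH at level $\sigma^g$ applied inside group $g$. Define the \emph{charge}
\[
q_{g,i}=
\begin{cases}
\dfrac{\alpha}{N^g}, & (g,i)\text{ not pivotal},\\[10pt]
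\min\left\{\dfrac{\alpha}{N^g},\ \dfrac{\sigma^g k_{g,i}}{n_gR_{g,i}}\right\}, & (g,i)\text{ pivotal}.
\end{cases}
\]
Neither the charge nor the pivotal status depends on $P_{g,i}$.

\begin{lemma}
\label{lem:charge}
For every null $(g,i)$,
\[
\E\left[\frac{\One{(g,i)\text{ is rejected}}}{R\vee1}\right]\le\E[q_{g,i}],
\]
with equality if $P_{g,i}$ is uniform. Moreover, the charges of the non-pivotal hypotheses always sum to at most $\alpha$.
\end{lemma}

The following heuristic explains what goes wrong; no proof relies on it. In a group containing only nulls, a hypothesis is typically pivotal with $k_{g,i}=1$. Such groups together contribute about $\alpha m/R$. This is harmless if each selected group yields a discovery, so that $R\ge m$. But a group can pass the screen and yield none. It then raises the screening threshold for the null groups while adding nothing to the denominator. The worst case is governed by how many such groups the second stage can overlook.

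\section{The Worst-Case FDR of DFDR}
\label{sec:worst}

For integers $1\le a\le b$, let $W(\alpha;a,b)$ be the supremum of the FDR of DFDR at level $\alpha$. The supremum is over all $G$, all group sizes in $[a,b]$, all sets $\nulls$, and all distributions satisfying \eqref{eq:indep}. Put
\[
\rho=b/a,\qquad \lambda=1+\log a .
\]

\begin{theorem}
\label{thm:worst}
There are universal constants $c,C>0$ such that, for all $\alpha\in(0,1)$ and $1\le a\le b$,
\[
c\,\min\{1,\alpha\rho\lambda\}\ \le\ W(\alpha;a,b)\ \le\ \min\big\{1,\ \alpha\rho(\lambda+C\lambda^{2/3})\big\}.
\]
Moreover, uniformly in $\alpha\in(0,1)$ and $b\ge a$,
\[
\frac{W(\alpha;a,b)}{\min\{1,\ \alpha\rho\log a\}}\longrightarrow1\qquad\text{as }a\to\infty .
\]
\end{theorem}

The number of groups does not enter. To guarantee a target level with the unmodified procedure, it is asymptotically necessary and sufficient to divide that level by $\rho\log a$.

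The logarithm comes from a deterministic limit on how many selected groups can be overlooked.

\begin{lemma}
\label{lem:count}
If every group has at least $a$ hypotheses, then for all $p$-values,
\[
m\le R+\frac{\lambda\,mN}{aG}.
\]
\end{lemma}

The lower bound nearly attains this inequality, using groups whose Simes minima occur at different ranks. It has an explicit form.

\begin{lemma}
\label{lem:lower}
Let $K\in\{1,\dots,a\}$ and $\theta\in(0,1)$ satisfy $(1-\theta)K\rho>1$ and $\eta:=\theta\sum_{k=K}^a1/k>1$. Then
\[
W(\alpha;a,b)\ge\frac{\eta}{\eta+1}\,\min\{1,\ \alpha\rho(\eta-1)\}.
\]
\end{lemma}

\section{Failure under Standard Alternatives}
\label{sec:standard}

The construction behind Lemma~\ref{lem:lower} uses tailored non-null $p$-values and conservative nulls. The next two results use exactly uniform nulls and ordinary signals. In the first, the groups have equal size and there is one overwhelming signal.

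\begin{proposition}
\label{prop:single}
Take $G\ge2$ groups of size $\nu\ge2$. Let $(1,1)$ be non-null with $P_{1,1}=0$, and let all other hypotheses be null with independent uniform $p$-values. For $\alpha\le1/3$, DFDR satisfies
\[
\fdr\ge\alpha\left[\Big(1-\frac1\nu\Big)(1-\alpha)+\Big(1-\frac1G\Big)(1-3\alpha)^2\right].
\]
\end{proposition}

For $G=20$ and $\nu=30$, the bound exceeds $0.080$ at $\alpha=0.05$ and $0.133$ at $\alpha=0.1$. With unequal sizes, control can be lost altogether.

\begin{theorem}
\label{thm:gauss}
Fix $\alpha\in(0,1)$ and $\mu>0$. Consider one-sided tests of independent statistics that are $N(0,1)$ under the null and $N(\mu,1)$ otherwise. The supremum of the FDR of DFDR at level $\alpha$, over the number of groups, their sizes and the set of nulls, equals one.
\end{theorem}

\section{FDR Control via Checked DFDR}
\label{sec:checked}

Lemma~\ref{lem:charge} shows that only the pivotal hypotheses need a different threshold.

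\begin{definition}[Checked DFDR]
Fix budgets $\beta,\gamma>0$, and select $\cS$ as in DFDR, at any level $\alpha$. For $g\in\cS$ set
\[
w_{g,i}=
\begin{cases}
\beta/N, & (g,i)\text{ not pivotal},\\
\min\{\beta/N,\ \gamma/(Gn_g)\}, & (g,i)\text{ pivotal}.
\end{cases}
\]
Let $\tilde R$ be the largest $r\ge0$ such that at least $r$ hypotheses in the selected groups have $P_{g,i}\le r\,w_{g,i}$. Reject the $\tilde R$ hypotheses in the selected groups with $P_{g,i}\le\tilde R\,w_{g,i}$.
\end{definition}

\begin{theorem}
\label{thm:checked}
Under \eqref{eq:indep}, checked DFDR satisfies $\fdr\le\beta+\gamma$ for all group sizes and every screening level.
\end{theorem}

Taking $\beta=\gamma=\alpha/2$ controls the FDR at $\alpha$. The benefit of screening remains. Once the screen removes more than half of the hypotheses, each non-pivotal hypothesis has a larger weight than BH on the full collection would give it.

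Taking $\beta=\gamma=\alpha$ gives a subset of the DFDR discoveries, with FDR at most $2\alpha$. The two sets coincide whenever every pivotal DFDR discovery satisfies $P_{g,i}\le\alpha R/(Gn_g)$. The bound of Proposition~\ref{prop:single} also holds for this version (Appendix~\ref{app:single}), so the factor $2$ cannot be replaced by a smaller constant.

\section{Discussion}
\label{sec:discussion}

We have determined the worst-case FDR of DFDR under independence, up to constants for all size ranges and asymptotically exactly for large groups. We have also given a valid modification. Several questions remain.

\paragraph{Monotone alternatives.} Our proof that the factor $\log a$ is necessary uses non-null $p$-values concentrated away from zero. For equal sizes and non-increasing alternative densities, we do not know the worst case. Proposition~\ref{prop:single} shows that the inflation can approach $2$.

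\paragraph{Dependence and discreteness.} Adverse events within a body system are often dependent, and their exact tests are often very conservative. Our lower bounds apply to any model class containing the distributions used to prove them. Our upper bounds allow conservative nulls but need \eqref{eq:indep}. In a particular trial, conservativeness may well keep the FDR below its nominal level.

\paragraph{Other screens.} The proof of Theorem~\ref{thm:checked} uses two properties of the screen. Lowering a $p$-value never removes a group from $\cS$, and $\cS$ does not change while a selected group's $p$-values vary and that group stays selected. The theorem holds for any screen with these properties.

\appendix

\section{Grouped Testing in Prior Work}
\label{app:prior}

The closest procedure with a guarantee is that of \citet{BB14}. It can use the same screen, but it tests each selected group separately at level $\alpha m/G$, and it controls the average error over selected groups. The invariance in \eqref{eq:select} is their notion of a simple selection rule. \citet{Y08} studies BH applied family by family along a tree, with each $p$-value independent of those of its ancestors. In DFDR, $T_g$ is a function of the $p$-values beneath it. The p-filter \citep{BR17} controls both the group-level and the overall FDR, but its thresholds for individual hypotheses are based on the total number of hypotheses.

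Another line of work learns weights for the groups. The adaptive procedure of \citet{HZZ10} has an asymptotic guarantee. \citet{IH21} obtain finite-sample guarantees by hiding small $p$-values from the weights. The DFDR screen is driven by exactly these $p$-values, so such results do not apply to it.

Harmonic allocations across ranks, like the one in Lemma~\ref{lem:lower}, go back to \citet{Hommel83}, who used them for dependent nulls. Here they are made of non-null $p$-values, and the nulls are independent. Budgeting each hypothesis conditionally on the others is also the principle of \citet{FL22}. The super-uniformity step in Appendix~\ref{app:checked} is a special case of a lemma of \citet{BR08}.

\section{Proofs of Lemmas \ref{lem:charge} and \ref{lem:count}}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Fix all $p$-values except $P_{g,i}$. If $(g,i)$ is not pivotal, then $g$ is selected for every value of $P_{g,i}$.

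Suppose it is pivotal. By \eqref{eq:select}, $g$ is selected exactly when BH at level $\sigma^g$ rejects something inside the group. Any such rejection set contains $i$, since otherwise BH would still reject it after $P_{g,i}$ is raised to $1$. By Fact~\ref{fact:bh}(b), $g$ is therefore selected exactly when $P_{g,i}\le\sigma^gk_{g,i}/n_g$.

In either case, once $g$ is selected the pool is $\cS^g$. Applying Fact~\ref{fact:bh}(b) to the pool, $(g,i)$ is then rejected exactly when $P_{g,i}\le\alpha R_{g,i}/N^g$, and in that case $R=R_{g,i}$. Hence
\[
\frac{\One{(g,i)\text{ is rejected}}}{R\vee1}=\frac{\One{P_{g,i}\le q_{g,i}R_{g,i}}}{R_{g,i}} .
\]
Since $q_{g,i}R_{g,i}\le\alpha<1$, integrating over $P_{g,i}$ proves the first claim.

A non-pivotal hypothesis lies in a selected group, so its charge is $\alpha/N$. There are at most $N$ such hypotheses.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
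Assume $m\ge1$. Each $g\in\cS$ has $T_g\le\sigma$. So there is $k_g\in\{1,\dots,n_g\}$ such that at least $k_g$ of its $p$-values are at most $\sigma k_g/n_g$. If $k_g<1/y$, these $p$-values are at most $\sigma\min\{1,1/(ay)\}$. Fact~\ref{fact:bh}(a), applied to the pool, gives
\[
m=\int_0^1\sum_{g\in\cS:\,k_g<1/y}k_g\,dy
\le\int_0^1\left(R+\frac{N\sigma}{\alpha}\min\Big\{1,\frac1{ay}\Big\}\right)dy
=R+\frac{mN}{G}\cdot\frac{\lambda}{a}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:worst}}

\subsection{Upper Bound}

By Lemma~\ref{lem:charge}, it suffices to show that for every array of $p$-values,
\[
\sum_{g,i}q_{g,i}\le\alpha\rho(\lambda+C\lambda^{2/3}).
\]
Put $\varepsilon=\frac12\lambda^{-1/3}\le\frac12$. Call group $g$ \emph{crowded} if $N^g>(1-\varepsilon)aG/\lambda$. If $g$ is not crowded, apply Lemma~\ref{lem:count} to the array with $P_{g,i}$ replaced by $0$. Together with $N^g\ge am^g$, this gives
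\begin{equation}
\label{eq:uncrowded}
R_{g,i}\ge\varepsilon m^g\quad\text{for all }i,\qquad m^g\le G/\lambda .
\end{equation}
We divide the hypotheses into four types.

\paragraph{Type 1: not pivotal.} These charges sum to at most $\alpha$.

\paragraph{Type 2: pivotal, in a crowded group.} Each charge is at most $\alpha/N^g$, and there are at most $bG$ hypotheses. The sum is at most
\[
\frac{\alpha\rho\lambda}{1-\varepsilon}\le\alpha\rho\lambda(1+2\varepsilon)=\alpha\rho(\lambda+\lambda^{2/3}).
\]

\paragraph{Type 3: pivotal, not crowded, $k_{g,i}=1$.} By \eqref{eq:uncrowded}, each charge is at most $\alpha/(\varepsilon Gn_g)$. The sum is at most $\alpha/\varepsilon=2\alpha\lambda^{1/3}$.

\paragraph{Type 4: pivotal, not crowded, $k_{g,i}\ge2$.} In each group containing such a hypothesis, fix one, $(g,i)$, with the largest charge. Write
\[
k_g=k_{g,i},\qquad u_g=\frac{\sigma^gk_g}{n_g},\qquad \xi_g=\max\Big\{R_{g,i},\ \frac{N^gu_g}{\alpha}\Big\}.
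\]
Then $q_{g,i}=u_g/\xi_g$, so the Type 4 charges in group $g$ sum to at most
\begin{equation}
\label{eq:Q}
Q_g:=\frac{\sigma^gk_g}{\xi_g}\le\frac{\alpha n_g}{N^g}\le\frac{\alpha\rho}{m^g}.
\end{equation}
In the original array, group $g$ has at least $k_g-1$ $p$-values that are at most $u_g$. Therefore
\begin{equation}
\label{eq:near}
T_g\le\sigma^g\,\frac{k_g}{k_g-1}.
\end{equation}

Sort these groups into classes according to
\[
m^g\in[M,2M),\qquad k_g\in[\kappa,2\kappa),\qquad n_g\in[L,2L),
\]
where $M$, $\kappa$ and $L/a$ are powers of two and $\kappa\ge2$. Within a class, the values $u_g$ differ by a factor of at most $8$. Fix a class, list its members by increasing $T_g$, and let $g$ be the $p$-th member.

Apply Fact~\ref{fact:bh}(a) to the screen with $T_g$ replaced by $0$. At most $m^gk_g/(k_g-1)$ groups have a Simes value at most the right side of \eqref{eq:near}, and exactly $m^g$ of these lie in $\cS^g$. The first $p$ members of the class are among them. It follows that $p\le2m^g<4M$, and that at least
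\[
p-\frac{m^g}{k_g-1}\ \ge\ p-\frac{2m^g}{\kappa}
\]
members of the class lie in $\cS^g$.

Each of those members has at least $\kappa/2$ $p$-values that are at most $8u_g$. This remains true after $P_{g,i}$ is replaced by $0$. Fact~\ref{fact:bh}(a), applied to the pool of that modified array, gives
\[
\frac\kappa2\Big(p-\frac{2m^g}{\kappa}\Big)\le\max\Big\{R_{g,i},\ \frac{8N^gu_g}{\alpha}\Big\}\le8\xi_g .
\]
By \eqref{eq:uncrowded}, $m^g\le\xi_g/\varepsilon$. Hence $\kappa p/2\le(8+1/\varepsilon)\xi_g\le5\xi_g/\varepsilon$, and so
\[
Q_g\le\frac{2\alpha M}{G}\cdot\frac{2\kappa}{\xi_g}\le\frac{40\,\alpha M}{\varepsilon Gp}.
\]
By \eqref{eq:Q}, also $Q_g\le\alpha\rho/M$. The geometric mean of the two bounds is $\alpha\sqrt{40\rho/(\varepsilon Gp)}$. Summing over $p<4M$, the class contributes at most $26\,\alpha\sqrt{\rho M/(\varepsilon G)}$.

By \eqref{eq:uncrowded}, only $M\le G/\lambda$ occurs. Summing over these powers of two gives at most $89\,\alpha\sqrt{\rho/(\varepsilon\lambda)}$ for each pair $(\kappa,L)$. The number of such pairs is at most
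\[
(\log_2b)(1+\log_2\rho)\le C_1\lambda(1+\log\rho)^2\le C_2\lambda\sqrt\rho,
\]
with $C_1,C_2$ universal. The Type 4 charges therefore sum to at most
\[
89\,C_2\,\alpha\rho\sqrt{\lambda/\varepsilon}=89\sqrt2\,C_2\,\alpha\rho\lambda^{2/3}.
\]
Adding the four types, and using $\rho,\lambda\ge1$, proves the upper bound.

\subsection{Proof of Lemma \ref{lem:lower}}

Set
\[
\sigma_0=\frac\alpha\eta,\qquad \omega=\frac{\sigma_0}{b},\qquad z=\min\Big\{\alpha\Big(1-\frac1\eta\Big),\ \frac1{\rho\eta}\Big\}.
\]
Let $d\to\infty$ through multiples of $a!$, and put
\[
D=d\sum_{k=K}^a\frac1k,\qquad G=\lfloor\eta D\rfloor,\qquad G_0=\lfloor z\eta D/\alpha\rfloor .
\]
The choice of $z$ gives $G_0\le G-D$. The $G$ groups are of three kinds.
\begin{itemize}
\item For each $k=K,\dots,a$ there are $d/k$ \emph{signal groups} of size $a$. Each has $k$ non-null $p$-values equal to $\sigma_0k/a$. Its other $p$-values are null and equal to $1$. There are $D$ signal groups in all.
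\item There are $G_0$ \emph{null groups} of size $b$. Each of their $p$-values equals $U$ if $U\le\omega$ and equals $1$ otherwise, with independent uniform variables $U$.
\item The remaining groups have size $a$ and only null $p$-values equal to $1$.
\end{itemize}
Assumption \eqref{eq:indep} holds. Let $Z$ be the number of null $p$-values that are at most $\omega$. Then $Z/D\to z$ in probability.

\paragraph{The screen.} Every group with a $p$-value below $1$ has $T_g\le\sigma_0\le\alpha D/G$, and there are at least $D$ such groups. So exactly these groups are selected, and
\[
aD\le N\le aD+bZ .
\]

\paragraph{No non-null is rejected.} Let $t=\alpha R/N<1$ be the second-stage threshold. For each $k$, the signal groups contain $d$ $p$-values equal to $\sigma_0k/a$. The number of non-null $p$-values that are at most $t$ is thus at most
\[
\frac{d\,at}{\sigma_0}=\frac{\theta aDt}{\alpha}\le\theta R .
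\]
Hence $R\le Z/(1-\theta)$. If a non-null is rejected, then $t\ge\sigma_0K/a$, and so $R=Nt/\alpha\ge DK/\eta$. Since $z\le1/(\rho\eta)<(1-\theta)K/\eta$, this has probability tending to zero.

\paragraph{Some null is rejected.} Let $n_0=bG_0$. In probability,
\[
\frac{\alpha n_0}{N}\ge\frac{\alpha bG_0}{aD+bZ}\longrightarrow\frac{\eta\rho z}{1+\rho z}\ \ge\ \frac{\eta}{\eta+1}\min\{\alpha\rho(\eta-1),1\}=:y_* .
\]
Fix $y\in(0,y_*)$, and apply BH at level $y$ to the $n_0$ variables $U$. By Fact~\ref{fact:bh}(c), it makes $j\ge1$ rejections with probability $y$. Its threshold $\tau=yj/n_0$ satisfies $\tau/y=j/n_0=\tau+o_P(1)$, by the Glivenko--Cantelli theorem. As $y<1$, we get $\tau\to0$ in probability.

So with probability $y-o(1)$, we have $j\ge1$, $\tau\le\omega$ and $\tau\le\alpha j/N$. On this event the pool contains $j$ $p$-values that are at most $\alpha j/N$, so $R\ge1$. Combined with the previous step, $\fdr\ge y-o(1)$. Letting $y\uparrow y_*$ proves the lemma. \qed

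\subsection{Lower Bound}

For large $a$, take $K=\lceil\lambda\rceil$ and $\theta=1-2/K$. Then $(1-\theta)K\rho\ge2$ and $\eta=(1+o(1))\log a$, and $\eta$ does not depend on $\alpha$ or $b$. Lemma~\ref{lem:lower} and the upper bound together give the uniform limit in Theorem~\ref{thm:worst}. They also give the lower bound for all $a$ at least some universal $a_0\ge2$.

Now let $a<a_0$, so that $\lambda$ is bounded. If $b\ge14a_0$, put $a'=\max\{a,2\}$, and apply Lemma~\ref{lem:lower} to $(a',b)$ with $K=1$ and $\theta=5/6$. Here $\eta\ge5/4$ and $b/a'\ge\max\{14,\rho/2\}$, so
\[
W(\alpha;a,b)\ge W(\alpha;a',b)\ge\tfrac59\min\{1,\alpha\rho/8\}.
\]
If $b<14a_0$, then $\rho\lambda$ is bounded, and it suffices to note that $W(\alpha;a,b)\ge\alpha$. This value is attained by a single group of independent uniform nulls. \qed

\section{Proof of Proposition \ref{prop:single}}
\label{app:single}

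The $\nu-1$ nulls in group $1$ are not pivotal, and each has charge $\alpha/(\nu m)$. The screen is BH applied to one zero and $G-1$ independent uniforms. By Fact~\ref{fact:bh}(c), $\E[(m-1)/m]\le\alpha$, so $\E[1/m]\ge1-\alpha$. By Lemma~\ref{lem:charge}, these nulls contribute at least $\alpha(1-1/\nu)(1-\alpha)$.

Now fix $(g,i)$ with $g\ge2$, and define two events.
\begin{itemize}
\item $A$: for no $j\ge1$ are $j$ of the values $T_h$, $h\notin\{1,g\}$, at most $3\alpha j/G$.
\item $B$: for no $j\ge1$ are $j$ of the other $2\nu-2$ null $p$-values in groups $1$ and $g$ at most $3\alpha j/(2\nu)$.
\end{itemize}
They are independent, and each has probability at least $1-3\alpha$ by Fact~\ref{fact:bh}(c). Since $2+j\le3j$, on $A\cap B$ we have $m^g=2$, $N^g=2\nu$ and $R_{g,i}=2$. On this event,
\[
q_{g,i}\ge\min\Big\{\frac{\alpha}{2\nu},\ \frac{2\alpha/G}{2\nu}\Big\}=\frac{\alpha}{G\nu}.
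\]
Summing over the $(G-1)\nu$ such hypotheses proves the proposition.

The same bound holds for checked DFDR with $\beta=\gamma=\alpha$. For a null $(1,i)$, no weight depends on $P_{1,i}$ except that of $(1,1)$, which is rejected whatever its weight. The argument for Fact~\ref{fact:bh}(b) then shows that $(1,i)$ again contributes $\E[\alpha/(\nu m)]$. For $g\ge2$, consider the event $A\cap B\cap\{P_{g,i}\le2\alpha/(G\nu)\}$. On it, DFDR rejects exactly $(1,1)$ and $(g,i)$. Every weight is at least $\alpha/(G\nu)$, so the checked procedure does the same. Thus $(g,i)$ again contributes at least $\Prob\{A\cap B\}\,\alpha/(G\nu)$. \qed

\section{Proof of Theorem \ref{thm:gauss}}

Let $F(u)=\Phi(\mu+\Phi^{-1}(u))$ be the distribution function of a non-null $p$-value. Fix $f\in(0,1/2)$. Take $\lceil fG\rceil$ groups that each consist of one non-null hypothesis, and let every other group consist of $b$ nulls. The Simes values of the null groups are independent uniforms, so the law of $(T_1,\dots,T_G)$ does not depend on $b$.

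\paragraph{The screen.} Since $F(u)/u\to\infty$ as $u\downarrow0$, there is $u_0\in(0,\alpha)$ with $fF(u_0)>u_0/\alpha$. As $G\to\infty$, with probability tending to one more than $Gu_0/\alpha$ of the $T_g$ are at most $u_0$. Fact~\ref{fact:bh}(a) then gives $\sigma\ge u_0$. By the Glivenko--Cantelli theorem,
\[
m\le fG+G\sigma+o_P(G)=fG+\alpha m+o_P(G).
\]
So $m\le sG$ with probability tending to one, where $s=2f/(1-\alpha)$.

Let $T^*$ be the smallest Simes value of a null group, and let
\[
\Omega=\{\sigma\ge u_0,\ m\le sG,\ T^*\le\alpha/(sG)\}.
\]
Its probability does not depend on $b$, and it tends to $1-\exp\{-\alpha(1-f)/s\}$ as $G\to\infty$. Take $G$ large enough that $\alpha/(sG)\le u_0$. On $\Omega$, the group attaining $T^*$ is selected, and $N\le sGb$. For some $k\ge1$, that group has $k$ $p$-values that are at most $kT^*/b\le\alpha k/N$. Hence $R\ge1$ on $\Omega$.

\paragraph{The pool.} Fix $G$ and $\delta>0$, and let $b\to\infty$. By the Glivenko--Cantelli theorem, with probability tending to one, every null group has at most $bu/\sqrt\alpha$ $p$-values in $[0,u]$, simultaneously for all $u\ge\delta$.

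On $\Omega$, some number $m_0\ge1$ of null groups is selected. If the threshold $t=\alpha R/N$ were at least $\delta$, then
\[
\frac{m_0bt}{\alpha}\le R\le G+\frac{m_0bt}{\sqrt\alpha}.
\]
This is impossible for large $b$, so $t<\delta$. The probability that some non-null $p$-value is below $\delta$ is at most $GF(\delta)$. Therefore
\[
\liminf_{b\to\infty}\fdr\ge\Prob\{\Omega\}-GF(\delta).
\]
Let $\delta\downarrow0$, then $G\to\infty$, and finally $f\downarrow0$. The right side tends to one. \qed

\section{Proof of Theorem \ref{thm:checked}}
\label{app:checked}

Fix a null $(g,i)$ and all the other $p$-values, and regard the procedure as a function of $x=P_{g,i}$. Let $I$ be the set of $x$ for which $g$ is selected. It is an interval containing $0$, and by \eqref{eq:select} we have $\cS=\cS^g$ and $N=N^g$ throughout $I$. So on $I$, the weight of $(g,i)$ is a constant $w$ satisfying
\[
w\le\frac{\beta}{N^g}\One{(g,i)\text{ not pivotal}}+\frac{\gamma}{Gn_g}.
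\]

Lowering $x$ can only enlarge the selected set, and this remains true when any other $p$-value is replaced by $1$. Hence lowering $x$ can change another hypothesis from pivotal to non-pivotal, but never the reverse. On $I$, every weight is therefore non-increasing in $x$, and so is $\tilde R(x)$.

Let $J\subseteq I$ be the set of $x$ for which $(g,i)$ is rejected; it contains $0$. Choose $x_*\in J$ minimizing $\tilde R$ on $J$, and put $r_*=\tilde R(x_*)\ge1$. If $x\in J$ and $x\le x_*$, then $x\le wr_*$. If $x\in J$ and $x>x_*$, then $\tilde R(x)=r_*$ by monotonicity, so again $x\le wr_*$. Thus
\[
\frac{\One{(g,i)\text{ is rejected}}}{\tilde R\vee1}\le\frac{\One{P_{g,i}\le wr_*}}{r_*}.
\]
By \eqref{eq:indep}, the right side has conditional expectation at most $w$.

A non-pivotal hypothesis lies in a selected group and has $N^g=N$. Summing over the nulls gives
\[
\fdr\le\beta\,\E\left[\frac{\#\{\text{non-pivotal hypotheses}\}}{N\vee1}\right]+\sum_{g=1}^Gn_g\frac{\gamma}{Gn_g}\le\beta+\gamma. \qquad\qed
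\]

\end{document}
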